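\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[On gradient estimates under MCP]{On gradient estimates under the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a complete Riemannian manifold, the measure contraction property $MCP(0,N)$ amounts to the Laplacian comparison theorem with dimension parameter $N$. It implies Harnack inequalities and the H\"older continuity of harmonic functions. If $N$ is the dimension of the manifold, it also implies the gradient estimates of Cheng--Yau and Li--Yau.

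In this paper, we show that these gradient estimates do not follow from $MCP(0,N)$ in general. For every $n\geq 3$ and every $N>n$, we construct a complete metric on $\Real^n$ which satisfies $MCP(0,N)$ and carries a non-constant harmonic function of sublinear growth. Both restrictions are needed: on $\Real^2$, the gradient estimate for entire harmonic functions follows from $MCP(0,N)$ for every $N$.
\end{abstract}

\section{Introduction}

Much of the analysis on manifolds of non-negative Ricci curvature rests on two tools, the Laplacian comparison theorem and the Bochner inequality. The first has a synthetic counterpart, the measure contraction property of \cite{St2,Oh}. A complete Riemannian manifold, equipped with its volume, satisfies $MCP(0,N)$ if
\[
\vol(U_t)\geq t^N\vol(U),\qquad 0<t<1,
\]
for each point $o$ and each Borel set $U$. Here $U_t$ is obtained by moving the points of $U$ toward $o$ along minimizing geodesics until their distance from $o$ is multiplied by $t$. In dimension $n$, the condition $MCP(0,n)$ is equivalent to $\ric\geq 0$. For $N>n$ there are further examples, such as the left invariant metrics on the Heisenberg group \cite{Ri}. The condition also holds on many sub-Riemannian manifolds, including all Carnot groups of step two \cite{Ju,BaRi}.

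On a manifold, $MCP(0,N)$ implies volume doubling and the Poincar\'e inequality \cite{St2,Re,HaMi}. Harnack inequalities, Gaussian bounds for the heat kernel, and H\"older estimates for harmonic functions follow (see also \cite{St1}). Under $\ric\geq 0$, one knows more. By \cite{ChYa}, harmonic functions satisfy
\begin{equation}\label{CY}
|\nabla u|(o)\leq \frac CR\sup_{B(o,R)}|u|
\end{equation}
for all $o$ and $R$. In particular, harmonic functions of sublinear growth are constant \cite{Ch}. The heat kernel satisfies the gradient estimate of \cite{LiYa}.

Estimates of this kind are known only for a few families of spaces (see the discussion in \cite{CJKS}). They hold on the groups mentioned above \cite{Sa}, and a weighted form of measure contraction is used in \cite{MaZh} to prove a heat semigroup gradient estimate on step two Carnot groups. Doubling and the Poincar\'e inequality are not enough \cite{KRS,Ji}. This raises the question of whether the measure contraction property is enough. As far as we know, the question has been open both for manifolds and for metric measure spaces. We show that the answer is negative, even if $N$ is arbitrarily close to the dimension.

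\begin{thm}\label{main}
Let $n\geq 3$ and $N>n$. Then there is a complete Riemannian metric on $\Real^n$ which satisfies $MCP(0,N)$ and admits a non-constant harmonic function $u$ with
\[
|u|\leq C(1+d(o,\cdot))^\alpha
\]
for some $\alpha\in(0,1)$.

Moreover, for each $\e>0$ there is $c>0$ such that, if $n$ is large and $N=(1+\e)n$, one can take $\alpha\leq e^{-cn}$.
\end{thm}

Note that, by the second assertion, there is no H\"older exponent valid for all $N$. The situation is different in dimension two.

\begin{thm}\label{surface}
Assume that a complete Riemannian metric on $\Real^2$ satisfies $MCP(0,N)$. Then every harmonic function $u:\Real^2\to\Real$ satisfies (\ref{CY}) with a constant $C$ depending only on $N$.
\end{thm}

Theorem \ref{surface} concerns entire harmonic functions on the plane. We do not treat other surfaces, or functions which are harmonic only on a ball. Together with \cite{ChYa}, the two theorems give a complete answer on $\Real^n$.

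\begin{cor}(Liouville theorem)
Let $n\geq 2$ and $N\geq n$. The following are equivalent.
\begin{enumerate}
\item For every complete metric on $\Real^n$ satisfying $MCP(0,N)$, there is $C$ such that all entire harmonic functions satisfy (\ref{CY}).
\item For every such metric, harmonic functions of sublinear growth are constant.
\item $n=2$ or $N=n$.
\end{enumerate}
\end{cor}

The examples of Theorem \ref{main} also rule out the parabolic estimates and the corresponding bounds for the Riesz transform. Let $P_t$ be the heat semigroup and let $h_t$ be its kernel.

\begin{cor}(Heat kernel)\label{heat}
On the manifolds of Theorem \ref{main}, there is no constant $C$ for which any one of the following holds for all $t>0$, all points, and all test functions $f$:
\begin{enumerate}
\item $|\nabla\log h_t(o,\cdot)|^2\leq C\,\partial_t\log h_t(o,\cdot)+C/t$,
\item $|\nabla h_t(o,\cdot)|\leq Ct^{-1/2}\vol(B(o,\sqrt t))^{-1}e^{-d(o,\cdot)^2/(Ct)}$,
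\item $|\nabla P_tf|\leq CP_t|\nabla f|$.
\end{enumerate}
\end{cor}

\begin{cor}(Riesz transform)\label{riesz}
On the manifolds constructed in the proof of Theorem \ref{main}, the operator $\nabla(-\Delta)^{-1/2}$ is unbounded on $L^p$ for each $p>\frac{n+2}{2(1-\alpha)}$.
\end{cor}

For non-smooth spaces, the failure is already local.

\begin{cor}(Lipschitz regularity)\label{lip}
There is a closed convex sector in the Euclidean plane, with a weighted Lebesgue measure, which satisfies $MCP(0,5/2)$ and carries a weakly harmonic function that is not locally Lipschitz.
\end{cor}

Finally, we comment on the method. It is classical that a small eigenvalue on the cross-section of a cone produces a slowly growing harmonic function, and this obstructs the boundedness of the Riesz transform \cite{Li}. It is also known that one dimensional $MCP$ densities can have a dip in the middle, which lowers the spectral gap \cite{HaMi}. The angular density of our sector has a dip of this kind. The main work is to realize the sector at infinity of a smooth unweighted manifold, while keeping the Laplacian comparison for all centers and with $N$ close to $n$. We arrange that a geodesic coming from far away can meet negative Ricci curvature only after it has crossed a larger amount of positive Ricci curvature.

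The paper is organized as follows. Section \ref{hyp} introduces a family of hypersurfaces and lists their properties. In Section \ref{geo}, we study their geodesics and prove the measure contraction property. Section \ref{sec} treats the weighted sector, which is the model at infinity. Theorem \ref{main} and Corollaries \ref{heat} and \ref{riesz} are proved in Section \ref{proofmain}, and Theorem \ref{surface} is proved in Section \ref{proofsurface}. The computations behind Section \ref{hyp} are in the appendix.

\section{A family of hypersurfaces}\label{hyp}

In this section, we define the manifolds of Theorem \ref{main}. Let $n\geq 3$ and $k=n-2$. Let
\[
\Lambda\in\{1/10,\,4\},\qquad \Lambda\leq k/10.
\]
The value $1/10$ is allowed in every dimension, and the value $4$ is allowed if $k\geq 40$.

Fix two smooth functions on $[0,\infty)$. The first, $\chi_0$, takes values in $[0,1]$, equals $1$ on $[0,1/2]$, and vanishes on $[1,\infty)$. The second, $\chi_1$, is non-negative, is supported in $(1,2)$, and has integral $1$. Let $L$ be a large parameter and let $\delta=L^{-5/4}$. Throughout the paper, $L$ is assumed to exceed a constant which does not depend on $n$ or $\Lambda$.

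Let $\psi:\Real\to\Real$ be the even function defined by $\psi(0)=1$ and
\[
\psi''(s)=-\Lambda\chi_0\Big(\frac{|s|}{\delta}\Big)+\frac{1}{100L^2}\chi_1\Big(\frac{|s|}{L}\Big).
\]
Let $m=\psi'$ and $a=\psi-s\psi'$, and let $\kappa$ be the constant value of $\psi'$ on $[2L,\infty)$. Since $\delta L\to0$ and $a'=-s\psi''$, integration gives
\begin{equation}\label{psi}
\begin{split}
&0.98\leq a\leq 1.01,\qquad \psi(s)\geq\max\{0.98,\kappa|s|\},\\
&|m|\leq\kappa\leq\tfrac1{100L},\qquad 4\delta\leq\kappa,\\
&-4\delta\leq m\leq 0\ \text{ on }[0,L],\qquad m\leq-\delta/20\ \text{ on }[\delta,L].
\end{split}
\end{equation}
Note that $\psi''\geq 0$ for $|s|\geq\delta$, and that $a$ is constant for $|s|\geq 2L$.

For $x\in\Real$ and $Q>0$, let
\[
s=x/Q,\qquad H(x,Q)=Q\psi(s).
\]
Then $H_x=m$ and $H_Q=a$. Therefore, $(x,Q)\mapsto(x,y)=(x,H)$ is a diffeomorphism onto the sector
\[
\Sigma=\{(x,y):y>\kappa|x|\}.
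\]
We regard $Q$ as a function on $\Sigma$, and we let $r=\sqrt{x^2+y^2}$. Euclidean operators on $\Sigma$ carry the subscript $0$. The function $Q$ is homogeneous of degree one, it is a constant multiple of $y-\kappa|x|$ near the two boundary rays, and
\[
\nabla_0Q=\bn/a,\qquad\text{where }\bn=(-m,1).
\]

Our manifold is the graph
\[
M=\{(x,z,y)\in\Real\times\Real^{n-1}\times\Real:\ y=H(x,1+|z|^2)\}
\]
with the metric induced from $\Real^{n+1}$. It is complete and diffeomorphic to $\Real^n$. We identify functions on $\Sigma$ with functions on $M$ through the projection to $(x,y)$. Thus $Q=1+|z|^2\geq 1$ and $r\geq y\geq 0.98\,Q$ on $M$. The upward unit normal is
\[
\nu=\frac{(-m,-2az,1)}{W},\qquad W^2=1+m^2+4a^2|z|^2,
\]
and $Q\leq W^2\leq 5Q$. Let $\II$ be the second fundamental form with respect to $\nu$. The next two results are proved in the appendix.

\begin{prop}\label{ricci}
Let $v$ be a unit tangent vector of $M$.
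\begin{enumerate}
\item $|dQ(v)|\leq 2$.
\item If $|s|\geq\delta$, then $\II(v,v)\geq 0$ and
\[
\ric(v,v)\geq\frac k{36}\left(\frac{dQ(v)^2}{Q^2}+\psi''(s)\,ds(v)^2\right).
\]
\item If $|s|\leq\delta$, then $\II(v,v)/W\geq-5/Q^2$ and $\ric(v,v)\geq-21k/Q^2$. Moreover, $\ric(v,v)\geq0$ unless $|dx(v)|>1/10$.
\end{enumerate}
\end{prop}

\begin{prop}\label{lap}
Let $\Delta$ be the Laplacian of $M$. There is a constant $C$, depending on $n$ and $L$, such that the following hold.
\begin{enumerate}
\item For each smooth function $w$ on $\Sigma$,
\[
\Delta w=\Delta_0w-\frac{\Hess_0w(\bn,\bn)}{W^2}+(\Delta y)\left<\nabla_0w,\bn\right>.
\]
\item $\Delta y\geq\frac{k}{5Q}$ and $\left|\Delta y-\frac{k}{2aQ}\right|\leq \frac C{Q^2}$.
\item $4+k\leq\Delta(r^2)\leq C$.
\end{enumerate}
\end{prop}

\section{On geodesics and measure contraction}\label{geo}

We begin with a standard reformulation. Let $J(T)$ be the volume density in polar coordinates at $o$, along a unit speed geodesic $\gamma$ and before its cut point. The contraction with ratio $t$ has Jacobian $tJ(tT)/J(T)$ at $\gamma(T)$. Hence, $MCP(0,N)$ holds if and only if
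\begin{equation}\label{LC}
\frac{J'(T)}{J(T)}=\Delta d(o,\cdot)(\gamma(T))\leq\frac{N-1}{T}
\end{equation}
for all such $o$, $\gamma$, and $T$. The index lemma, applied to $t/T$ times a parallel orthonormal frame, gives
\begin{equation}\label{index}
\frac{J'(T)}{J(T)}\leq\frac{n-1}T-\frac1{T^2}\int_0^Tt^2\ric(\gamma',\gamma')\,dt.
\end{equation}
It remains to estimate this integral on $M$. In this section, $c$ and $C$ are positive constants independent of $n$, $\Lambda$, and $L$.

\begin{prop}\label{cross}
Let $\gamma:\Real\to M$ be a unit speed geodesic along which $\ric(\gamma',\gamma')$ is negative somewhere. Let $A=160L$. Then there are $R\geq1$ and an interval $I_0=[t_0,t_1]$ such that
\begin{enumerate}
\item $t_1-t_0\leq100\delta R$,
\item $\ric(\gamma',\gamma')\geq-84k/R^2$ on $I_0$, and $\ric(\gamma',\gamma')\geq0$ outside $I_0$,
\item $\displaystyle\int_{t_0-AR}^{t_0}\ric(\gamma',\gamma')\,dt\geq\frac{ck}{AR}$.
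\end{enumerate}
\end{prop}

\begin{proof}
We write $x,y,Q,s$ for the values of these functions along $\gamma$. Since $\gamma''=\II(\gamma',\gamma')\nu$, we have
\begin{equation}\label{geod}
y''=\II(\gamma',\gamma')/W,\qquad x''=-m\,y''.
\end{equation}
Assume that the Ricci curvature is negative at time $\bar t$, and let $R=Q(\bar t)$. By Proposition \ref{ricci}, $|s(\bar t)|\leq\delta$ and $|x'(\bar t)|>1/10$. The reflection $x\mapsto-x$ is an isometry, so we may assume that $x'(\bar t)>1/10$. Let $I$ be the maximal open interval containing $\bar t$ on which $x'>1/20$, and let $I_0=\{t\in I:|s(t)|\leq\delta\}$.

On $I_0$, we have
\[
Qs'=x'-sQ'\geq\tfrac1{20}-2\delta\geq\tfrac1{25}.
\]
So $s$ can cross $[-\delta,\delta]$ only in the increasing direction, and $I_0$ is an interval. Moreover, $|(\log Q)'|\leq2/Q\leq50s'$ on $I_0$. Hence $\log Q$ varies by at most $100\delta$ there, and $R/2\leq Q\leq2R$. It follows that the length of $I_0$ is at most $25\cdot2R\cdot2\delta=100\delta R$.

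By (\ref{geod}) and Proposition \ref{ricci}, $y''\geq0$ on $I\setminus I_0$ and $y''\geq-20/R^2$ on $I_0$. The integral of the negative part of $y''$ over $I$ is therefore at most $2000\delta\leq1$. Since $|y'|\leq1$, we get $\int_I|y''|\leq4$. By (\ref{geod}), $x'$ varies by at most $4\kappa\leq1/25$ on $I$. So $x'\geq3/50$ on $I$, and maximality gives $I=\Real$. Thus $I_0=[t_0,t_1]$ is compact, $s(t_0)=-\delta$, and $s<-\delta$ before $t_0$. The first two assertions follow.

For the last one, let $I_1=[t_0-AR,t_0]$. If $Q$ leaves $[R/4,4R]$ during $I_1$, then $\log Q$ varies by at least $\log2$. By the Cauchy--Schwarz inequality,
\[
\int_{I_1}(Q'/Q)^2\,dt\geq\frac{(\log2)^2}{AR}.
\]
Otherwise, $x(t_0-AR)\leq-AR/20=-8LR$, and so $s(t_0-AR)\leq-2L$. Then $s$ crosses the whole interval $[-2L,-L]$, and
\[
\int_{I_1}\psi''(s)s'^2\,dt\geq\frac1{AR}\Big(\int_L^{2L}\sqrt{\psi''}\,ds\Big)^2=\frac{1}{100AR}\Big(\int_1^2\sqrt{\chi_1}\Big)^2.
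\]
In both cases, Proposition \ref{ricci}(2) gives the third assertion.
\end{proof}

\begin{thm}\label{MCP}
The manifold $M$ satisfies $MCP(0,n+CkL^{-1/4})$.
\end{thm}

\begin{proof}
By (\ref{LC}) and (\ref{index}), it is enough to show that
\begin{equation}\label{goal}
\int_0^Tt^2\ric(\gamma',\gamma')\,dt\geq-Ck\delta L\,T
\end{equation}
for each unit speed geodesic $\gamma$ and each $T>0$. We may assume that Proposition \ref{cross} applies and that $I_0$ meets $[0,T]$. Let $t_*=\min\{t_1,T\}$. The contribution of $I_0\cap[0,T]$ to the integral is at least
\[
-8400\,k\delta\, t_*^2/R,
\]
and the integrand is non-negative elsewhere. If $t_*\leq4AR$, this proves (\ref{goal}).

If $t_*>4AR$, then $t_0\geq t_*-AR$, and so $[t_0-AR,t_0]\subset[t_*/2,T]$. This interval contributes at least $ckt_*^2/(4AR)$. Since $\delta A=160L^{-1/4}$ is small, the integral in (\ref{goal}) is non-negative in this case.
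\end{proof}

\section{The weighted sector}\label{sec}

In this section, we discuss $\Sigma$ with the measure $Q^b\,dx\,dy$, where $b=k/2\geq1/2$. Its Laplacian is
\[
\cL w=\Delta_0w+b\frac{\left<\nabla_0Q,\nabla_0w\right>}{Q}=\Delta_0w+\frac{k}{2aQ}\left<\nabla_0w,\bn\right>.
\]
Write $x=r\sin\theta$ and $y=r\cos\theta$, where $|\theta|<\theta_0$ and $\cot\theta_0=\kappa$. Let $q(\theta)=Q/r$ and $h=q^b$. Then
\begin{equation}\label{sep}
\cL(r^\alpha g(\theta))=r^{\alpha-2}\left(\alpha(\alpha+b)g+\frac{(hg')'}h\right).
\end{equation}

\begin{thm}\label{hom}
There are $\alpha\in(0,1)$ and a non-zero smooth function $g$ on $[-\theta_0,\theta_0]$ such that $g'(\pm\theta_0)=0$ and $w=r^\alpha g(\theta)$ satisfies $\cL w=0$. If $\Lambda=4$, then $\alpha\leq Ce^{-cb}$, where $c,C>0$ depend only on $L$.
\end{thm}

\begin{proof}
Let
\[
E=\inf\left\{\frac{\int_0^{\theta_0}\phi'^2h\,d\theta}{\int_0^{\theta_0}\phi^2h\,d\theta}:\ \phi(0)=0,\ \phi\not\equiv0\right\}.
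\]
Near $\theta_0$, the weight $h$ is a constant multiple of $\sin^b\vartheta$, where $\vartheta=\theta_0-\theta$. The weighted Sobolev embedding is compact for such a weight, so $E>0$ and the infimum is attained by a function $g$. It satisfies $(hg')'=-Ehg$ and the natural boundary condition $hg'\to0$ at $\theta_0$.

In the variable $\vartheta$, the equation reads $g''+b\cot\vartheta\,g'+Eg=0$ near $\vartheta=0$. The boundary condition selects the Frobenius solution with exponent $0$, which is analytic and even in $\vartheta$. We extend $g$ as an odd function of $\theta$, and we define $\alpha>0$ by $\alpha(\alpha+b)=E$. Then $\cL w=0$ by (\ref{sep}).

To see that $\alpha<1$, we show that $E<1+b$. Take $\phi=\sin\theta$, so that $r\phi=x$ and $\cL x=-bm/(aQ)$. By (\ref{sep}) and an integration by parts,
\[
\int_0^{\theta_0}\big(\phi'^2-(1+b)\phi^2\big)h\,d\theta=b\int_0^{\theta_0}\frac{\phi\, m}{aq}\,h\,d\theta.
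\]
We have $\phi/q=s$, $\tan\theta=s/\psi$, $q=(s^2+\psi^2)^{-1/2}$, and $d\theta=aq^2\,ds$. So the right hand side is equal to
\[
b\int_0^\infty\frac{s\,\psi'(s)}{(s^2+\psi(s)^2)^{1+b/2}}\,ds.
\]
By (\ref{psi}), the integrand is non-positive on $[0,L]$. On $[1/2,1]$, we have $\psi'\leq-\delta/20$ and $s^2+\psi^2\leq2$. On $[L,\infty)$, the integrand is at most $s^{-1-b}/(100L)$. Therefore, the integral is at most
\[
-\frac{\delta\,2^{-b/2}}{160}+\frac{L^{-1-b}}{50}=-\frac{\delta\,2^{-b/2}}{160}\left(1-\frac{16}5L^{1/4}\Big(\frac{\sqrt2}L\Big)^b\right).
\]
For large $L$, this is negative for all $b\geq1/2$. Hence $\alpha<1$.

Finally, let $\Lambda=4$. On $[0,\delta/2]$, we have $\psi=1-2s^2$, and $s^2+\psi^2=1-3s^2+4s^4$ is strictly decreasing. So $q$ is strictly increasing on an interval $[0,\theta_3]$ which depends only on $L$. Fix $0<\theta_1<\theta_2<\theta_3$. The test function $\phi=\min\{\theta/\theta_1,1\}$ gives
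\[
\alpha b\leq E\leq\frac1{\theta_1(\theta_3-\theta_2)}\left(\frac{q(\theta_1)}{q(\theta_2)}\right)^b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Let $X\in\Sigma$, let $X_0\in\overline\Sigma$, and let $X_t=X_0+t(X-X_0)$. Since $|m|\leq\kappa$, we have $\left<\nabla_0Q,X_0\right>\geq0$ at every point of $\Sigma$. By Euler's identity,
\[
t\frac d{dt}Q(X_t)=Q(X_t)-\left<\nabla_0Q(X_t),X_0\right>\leq Q(X_t).
\]
Hence $Q(X_t)\geq tQ(X)$ for $0<t\leq1$. The contraction $X\mapsto X_t$ has Jacobian $t^2$, so $\overline\Sigma$ with the measure $Q^b\,dx\,dy$ satisfies $MCP(0,2+b)$.

The function $w$ of Theorem \ref{hom} has locally finite energy. It is weakly harmonic on $\overline\Sigma$, because $Q^b$ vanishes on the boundary rays and the flux through the arc of radius $\e$ is $O(\e^{\alpha+b})$. Since $w$ is homogeneous of degree $\alpha<1$, it is not Lipschitz near the vertex. The result follows by taking $k=1$.
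\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For the first assertion, let $\Lambda=1/10$ and choose $L$ so large that $CkL^{-1/4}\leq N-n$ in Theorem \ref{MCP}. For the second, let $\Lambda=4$ and choose $L$, independently of $n$, so that $CL^{-1/4}\leq\e$. In both cases, $M$ satisfies $MCP(0,N)$.

Let $w=r^\alpha g(\theta)$ be given by Theorem \ref{hom}. Then $\alpha<1$. In the second case, $\alpha\leq e^{-cn}$ for large $n$, after decreasing $c$. We will correct $w$ to a harmonic function on $M$ by adding a bounded function. From now on, constants may depend on $n$ and $L$.

Since $g$ is smooth up to $\pm\theta_0$, we have $|\Hess_0w|\leq Cr^{\alpha-2}$. The function $\left<\nabla_0w,\bn\right>$ is homogeneous of degree $\alpha-1$ and smooth on $\overline\Sigma\setminus\{0\}$. It vanishes on the boundary rays, since $\bn$ is normal to them and $g'(\pm\theta_0)=0$. As $q$ vanishes only at $\pm\theta_0$, and to first order, it follows that $|\left<\nabla_0w,\bn\right>|\leq CQr^{\alpha-2}$. By Proposition \ref{lap},
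\begin{equation}\label{error}
|\Delta w|=|\Delta w-\cL w|\leq C\,\frac{r^{\alpha-2}}Q\qquad\text{on }M.
\end{equation}

Next, we construct a barrier. Let $\sigma=\min\{1-\alpha,1/4\}$. By $|\nabla r|\leq1$ and Proposition \ref{lap}(3),
\[
\Delta r^{-\sigma}=-\frac\sigma2r^{-\sigma-2}\left(\Delta(r^2)-(4+2\sigma)|\nabla r|^2\right)\leq-\frac\sigma4r^{-\sigma-2}.
\]
We also have $\Delta r^{\alpha-2}=O(r^{\alpha-4})$, $|\nabla y|\leq1$, and $y\leq r$. So Proposition \ref{lap}(2) gives
\[
\Delta(yr^{\alpha-2})\geq\frac{k\,r^{\alpha-2}}{5Q}-Cr^{\alpha-3}.
\]
Recall that $r\geq0.98$ on $M$ and that $\alpha-1\leq-\sigma$. Therefore, if $C_1$ is large, the function $\Phi=C_1r^{-\sigma}-yr^{\alpha-2}$ is positive and bounded on $M$, and
\begin{equation}\label{barrier}
\Delta\Phi\leq-\frac{k\,r^{\alpha-2}}{5Q}.
\end{equation}

Let $\Omega_j$ be an exhaustion of $M$ by smooth bounded domains. Let $v_j$ be the solution of $\Delta v_j=-\Delta w$ in $\Omega_j$ which vanishes on $\partial\Omega_j$. By (\ref{error}), (\ref{barrier}), and the maximum principle, $|v_j|\leq C\Phi$. By interior elliptic estimates, a subsequence converges to a bounded function $v$, and $u=w+v$ is harmonic on $M$.

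The projection of $M$ is $\{Q\geq1\}$, which contains the far part of every ray in $\Sigma$ through the origin. Hence $w$ is unbounded on $M$, and $u$ is not constant. Finally, $r$ is $1$-Lipschitz on $M$, and so $|u|\leq C(1+d(o,\cdot))^\alpha$. \qed

\begin{proof}[Proof of Corollary \ref{heat}]
The manifold is doubling. On a complete doubling manifold, each of the three estimates implies the Cheng--Yau estimate $|\nabla\log u|\leq C/R$ on $B(o,R)$ for positive harmonic functions on $B(o,2R)$ \cite[Theorem C]{BaYa}. For the last two estimates, this also follows from \cite[Corollary 1.3 and Lemma 2.3]{CJKS}. The Cheng--Yau estimate implies (\ref{CY}), which is contradicted by the function in Theorem \ref{main} as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{riesz}]
The manifold $M$ is doubling and satisfies the $L^2$ Poincar\'e inequality. By \cite[Theorem 1.9]{CJKS}, boundedness of the Riesz transform on $L^p$, $p>2$, then implies
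\[
\int_{B(o,R)}|\nabla u|^p\,d\vol\leq C\,\frac{\vol(B(o,R))}{R^p}\sup_{B(o,2R)}|u|^p
\]
for each harmonic function $u$. For $R\geq1$, we have $|x|\leq CR$ and $Q\leq CR$ on $B(o,R)$. Since $d\vol=W\,dx\,dz$, this gives $\vol(B(o,R))\leq CR^{(n+2)/2}$. If $u$ is the function constructed above and $p(1-\alpha)>(n+2)/2$, the right hand side tends to zero as $R\to\infty$. This is impossible, since $u$ is not constant.
\end{proof}

\section{Proof of Theorem \ref{surface}}\label{proofsurface}

In this section, constants depend only on $N$. We first show that on a surface, Bishop's inequality $J(t)\leq t$ holds up to an error which is summable over all scales.

\begin{prop}\label{dini}
Assume that a complete surface satisfies $MCP(0,N)$. Let $J$ be the polar density along a unit speed geodesic $\gamma$ with cut time $\ell\in(0,\infty]$. Then $J(t)\leq Ct$ for $t<\ell$, and
\[
\int_0^\ell\left(\frac{J(t)}t-1\right)_+\frac{dt}t\leq C.
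\]
\end{prop}

\begin{proof}
Let $K$ be the Gauss curvature along $\gamma$ and let $\beta=N-1$. For $0\leq t<T<\ell$, let $D(t,T)>0$ be the value at $T$ of the solution of $Y''+KY=0$ with $Y(t)=0$ and $Y'(t)=1$. Since the Wronskian is constant, $D(t,T)$ is also the value at $t$ of the solution with $Y(T)=0$ and $Y'(T)=-1$. Note that $J=D(0,\cdot)$.

Fix $T<\ell$ and let $j(t)=D(t,T)/D(0,T)$. This is a positive solution on $[0,T)$ with $j(0)=1$. Therefore,
\begin{equation}\label{red}
J(t)=j(t)\int_0^t\frac{d\xi}{j(\xi)^2}.
\end{equation}
By (\ref{LC}) with center $\gamma(T)$, we have $(\log j)'\geq-\beta/(T-t)$. So
\[
f(t)=\log j(t)+2\beta t/T
\]
is non-decreasing on $[0,T/2]$, and $f(0)=0$. In particular, $j\geq e^{-\beta}$ on this interval, and (\ref{red}) gives
\[
D(0,T/2)\leq\frac{e^{2\beta}T}2\,\frac{D(T/2,T)}{D(0,T)}.
\]
By reversing the geodesic, we get the same inequality with $D(0,T/2)$ and $D(T/2,T)$ exchanged. The product of the two inequalities gives $D(0,T)\leq e^{2\beta}T/2$. This argument applies to every subsegment, and so
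\begin{equation}\label{bishop}
D(t,T)\leq e^{2\beta}(T-t).
\end{equation}
The first assertion follows.

Now assume that $J(T)\geq T$. By (\ref{bishop}), $j(T/2)\leq e^{2\beta}$. Hence $0\leq f\leq3\beta$ on $[0,T/2]$. For $0\leq\xi\leq t\leq T/2$, we have
\[
\frac{j(t)}{j(\xi)^2}\leq e^{f(t)-f(\xi)+2\beta t/T}\leq1+C\Big(f(t)-f(\xi)+\frac tT\Big).
\]
By (\ref{red}), it follows that
\[
\frac{J(t)}t-1\leq\frac Ct\int_0^t\xi f'(\xi)\,d\xi+\frac{Ct}T.
\]
The right hand side is non-negative. By Fubini's theorem, its integral against $dt/t$ over $(0,T/2)$ is at most $Cf(T/2)+C\leq C$. On $[T/2,T]$, we use (\ref{bishop}). Thus the integral in the statement, taken over $(0,T)$, is at most $C$ whenever $J(T)\geq T$.

The integrand vanishes beyond the supremum of such $T$. The second assertion follows by monotone convergence.
\end{proof}

We now estimate a conformal radius by means of a logarithmic test function. The same test function is used in \cite{LySt} to study the sharp Bishop--Gromov inequality on metric surfaces.

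Let the metric on $\Real^2$ be as in Theorem \ref{surface}, and fix $o$ and $R$. Let $V$ be the unbounded component of the complement of $\overline B(o,R)$. Let $U$ be the component of the complement of $\overline V$ which contains $o$. Then $U$ is relatively compact and simply connected, $B(o,R)\subset U$, and $\partial U\subset\overline B(o,R)$. By uniformization, there is a conformal diffeomorphism $F$ from $U$ onto the unit disc with $F(o)=0$. Let $\lambda$ be the norm of $dF$ at $o$.

For small $\e$, let $\rho=\log(R/(2\e))$. Let $\chi$ be the function which equals $1$ on $B(o,\e)$, equals $0$ outside $B(o,R/2)$, and equals $\rho^{-1}\log(R/(2d(o,\cdot)))$ in between. By integrating in polar coordinates and using Proposition \ref{dini}, we obtain
\[
\int|\nabla\chi|^2\,d\vol\leq\frac{2\pi(\rho+C)}{\rho^2}.
\]
On the other hand, $\chi\circ F^{-1}$ has compact support in the unit disc. If $\e$ is small, it equals $1$ on the disc of radius $\lambda\e/2$. By the conformal invariance of the Dirichlet integral,
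\[
\int|\nabla\chi|^2\,d\vol\geq\frac{2\pi}{\log(2/(\lambda\e))}.
\]
Therefore, $\log(2/(\lambda\e))\geq\rho^2/(\rho+C)\geq\rho-C$. In other words, $\lambda\leq4e^C/R$.

If $u$ is an entire harmonic function, then $u\circ F^{-1}$ is harmonic on the unit disc. The Euclidean gradient estimate and the maximum principle give
\[
|\nabla u|(o)\leq2\lambda\sup_U|u|\leq\frac{8e^C}R\sup_{B(o,R)}|u|.
\]
This proves Theorem \ref{surface}. \qed

\section{Appendix}

In this appendix, we prove Propositions \ref{ricci} and \ref{lap}. By continuity, it is enough to work at points where $z\neq0$. Let $\hat z=z/|z|$ and let
\[
\tau=\frac{1+m^2}{W^2}\leq1,\qquad\lambda=\frac{2a}W,\qquad\mu=\frac{\psi''(s)}{QW},\qquad\omega=dx-s\,dQ=Q\,ds.
\]

The tangent space of $M$ has the following orthogonal decomposition. Let $e_1=(1,0,m)/\sqrt{1+m^2}$. The tangential part of $(0,\hat z,0)$ has length $\sqrt\tau$, and we let $e_2$ be its normalization. Let $\mathcal V$ be the $k$-dimensional space of vectors $(0,\zeta,0)$ with $\zeta\perp z$. We write a tangent vector as $v=v_1e_1+v_2e_2+v_{\mathcal V}$. Then
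\begin{equation}\label{frame}
\begin{split}
&|dz(v)|^2=\tau v_2^2+|v_{\mathcal V}|^2,\qquad dQ(v)=2|z|\sqrt\tau\,v_2,\\
&|dx(e_2)|\leq|m|,\qquad\omega(e_1)=(1+m^2)^{-1/2},\qquad\omega|_{\mathcal V}=0.
\end{split}
\end{equation}
Since $4|z|^2\tau\leq(1+m^2)/a^2\leq4$, we have $|dQ(v)|\leq2|v_2|$. If $|s|\leq\delta$, it follows that
\begin{equation}\label{omega}
|\omega(e_2)|\leq6\delta,\qquad|\omega|^2\leq1.1,\qquad\omega(v)^2\leq2v_1^2+72\delta^2v_2^2.
\end{equation}

The Hessian of $H(x,1+|z|^2)$ is $2a|dz|^2+Q^{-1}\psi''(s)\,\omega^2$. Therefore,
\begin{equation}\label{second}
\II(v,v)=\lambda\left(\tau v_2^2+|v_{\mathcal V}|^2\right)+\mu\,\omega(v)^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{ricci}]
The first assertion was shown above. The bounds on $\II$ follow from (\ref{second}) and (\ref{omega}).

The shape operator $S$ is equal to $\lambda$ on $\mathcal V$. Its block on the span of $e_1$ and $e_2$ has trace $\lambda\tau+\mu|\omega|^2$ and determinant $\lambda\tau\mu\,\omega(e_1)^2$. By the Gauss equation $\ric=(\tr S)S-S^2$ and the Cayley--Hamilton theorem,
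\begin{equation}\label{gauss}
\begin{split}
\ric(v,v)&=k\lambda\left(\lambda\tau v_2^2+\mu\,\omega(v)^2\right)+\lambda\tau\mu\,\omega(e_1)^2(v_1^2+v_2^2)\\
&\quad+\lambda\left(\lambda\tau+(k-1)\lambda+\mu|\omega|^2\right)|v_{\mathcal V}|^2.
\end{split}
\end{equation}
Let $\eta=2a/(QW^2)$. Since $Q\leq W^2\leq5Q$, we have
\[
\lambda\mu=\eta\psi'',\qquad\lambda^2\geq\lambda^2\tau\geq\frac\eta3,\qquad\frac1{3Q^2}\leq\eta\leq\frac{2.02}{Q^2}.
\]

If $|s|\geq\delta$, then all terms in (\ref{gauss}) are non-negative. The first one is at least $k\eta(v_2^2/3+\psi''\omega(v)^2)$. This gives the second assertion.

If $|s|\leq\delta$, then $\psi''\geq-\Lambda$. By (\ref{omega}) and $\Lambda\leq\min\{4,k/10\}$, a unit vector $v$ satisfies
\[
\begin{split}
\frac{\ric(v,v)}\eta&\geq\frac k3v_2^2-k\Lambda(2v_1^2+72\delta^2v_2^2)-\Lambda(v_1^2+v_2^2)+\Big(\frac k3-1.1\Lambda\Big)|v_{\mathcal V}|^2\\
&\geq\frac k5\left(v_2^2+|v_{\mathcal V}|^2\right)-9kv_1^2\geq k\Big(\frac15-10v_1^2\Big).
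\end{split}
\]
Hence $\ric(v,v)\geq-21k/Q^2$. If $\ric(v,v)<0$, then $v_1^2>1/50$. In this case, (\ref{frame}) gives $|dx(v)|\geq|v_1|(1+m^2)^{-1/2}-|m|>1/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lap}]
For a function $w$ on $\Real^{n+1}$, we have
\[
\Delta w=\Delta_{\Real^{n+1}}w-\Hess w(\nu,\nu)+(\tr S)\,\partial_\nu w.
\]
The $(x,y)$-component of $\nu$ is $\bn/W$. So $\Delta y=\tr S/W$, and the first assertion follows.

By (\ref{second}),
\[
\Delta y=\frac{2a(k+\tau)}{W^2}+\frac{\psi''(s)|\omega|^2}{QW^2}.
\]
We have $\psi''|\omega|^2\geq-1.1\Lambda\geq-0.11k$ everywhere. Hence $\Delta y\geq k/W^2\geq k/(5Q)$. Moreover, $\psi''|\omega|^2$ is bounded, because $\psi''$ has compact support and $|\omega|\leq1+2|s|$. Since $W^2=4a^2Q+O(1)$ and $\tau=O(1/Q)$, the second assertion follows.

Finally, $\left<\nabla_0r^2,\bn\right>=2(y-mx)=2aQ$. By the first assertion,
\[
\Delta(r^2)=4-2\tau+2aQ\,\Delta y,
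\]
which is bounded. Since $4a^2Q-W^2=4a^2-1-m^2\geq2.8$, we have
\[
2aQ\,\Delta y=\frac{4a^2Q}{W^2}(k+\tau)+\frac{2a\psi''|\omega|^2}{W^2}\geq k+\tau+\frac{2.5k}{W^2}\geq k+2\tau.
\]
This gives $\Delta(r^2)\geq4+k$.
\end{proof}

\end{document}
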